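\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{\operatorname{N}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\pto}{\stackrel{P}{\to}}
\newcommand{\deq}{\stackrel{d}{=}}

\begin{document}

\title{Exact long time behavior of regime switching Ornstein-Uhlenbeck processes with arbitrary sojourn times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In regime switching models the time spent in one regime may be heavy tailed. We study Ornstein-Uhlenbeck processes whose coefficients are functions of a semi-Markov process on a countable state space, with no moment or regular variation assumption on the sojourn times. We give explicit necessary and sufficient conditions for tightness and for convergence in distribution of the joint process, and identify the limit as a scale mixture of Gaussians. This extends the main theorem of Lindskog and Pal Majumder and settles the infinite mean case, which they left open. In that case stability is decided neither by the sign of the expected drift nor by the solvability of the fixed-point equation $Z\deq AZ+B$. We also prove a necessary and sufficient key renewal theorem for arbitrary laws with infinite mean, which characterizes ergodicity of the environment. Applications to Cox-Ingersoll-Ross and SIS models are given.
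\end{abstract}

\section{Introduction}

Regime switching processes are used in finance, insurance and population biology to describe systems whose parameters change at random times. The basic long time question is whether the stabilizing regimes outweigh the destabilizing ones. In a Markovian environment this is usually answered by averaging over the regimes. When the sojourn times are very heavy tailed, one sojourn can occupy a positive fraction of the whole past, and averaging fails.

We consider the solution $Y=(Y_t)_{t\ge0}$ of
\begin{equation}\label{model}
dY_t=-a(X_t)Y_t\,dt+b(X_t)\,dW_t,\qquad Y_0=y_0\in\R,
\end{equation}
where the environment $X$ takes values in a countable set $S$, the functions $a,b:S\to\R$ are arbitrary, and $W$ is a standard Brownian motion independent of $X$. Lindskog and Pal Majumder \cite[Theorem 1]{LP} treated an ergodic Markov chain $X$ with stationary distribution $\pi$. Assuming that $a$ is $\pi$-integrable, that $E_\pi a(\cdot)>0$, and that a logarithmic moment is finite, they proved that $(Y_t,X_t)$ converges in distribution. The limit of $Y_t$ is a scale mixture of Gaussians, whose variances are built from solutions of the equation $Z\deq AZ+B$. They remarked that their method extends to semi-Markov environments with finite mean sojourn times, and singled out infinite means as substantially harder.

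For ergodic Markov environments, necessary and sufficient conditions for stationarity were obtained by Behme and Sideris \cite{BS}, following work in discrete time by Alsmeyer and Buckmann \cite{AB}. Tails of the stationary law are studied in \cite{BGM,AlBe}. The work closest to ours is that of Pal Majumder \cite{PM}, who determined the long time behavior in semi-Markov environments with a positive recurrent jump chain and uniformly bounded mean sojourn times. In all these papers the regeneration cycles of the environment have finite mean length.

We remove this restriction, together with the integrability assumptions on $a$ and $b$. Theorem \ref{T1} characterizes tightness and convergence in distribution of $(Y_t,X_t)$ and gives the limit. Its finite mean case contains \cite[Theorem 1]{LP} and is close to the results just cited. The new part is the infinite mean case, where the stability criterion is a different integral test. The answer is especially simple when $S$ is finite, $b$ does not vanish, and some sojourn time $H^j$ has infinite mean: $Y$ is tight if and only if
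\begin{equation}\label{finiteS}
\sum_{j:\,a(j)\le0}E[H^j\wedge t]=o\Big(\sum_{j:\,a(j)>0}E[H^j\wedge t]\Big)\quad\text{as }t\to\infty .
\end{equation}
Neither the transition probabilities nor the sizes of the drifts enter this condition.

With infinite means, even the law of $X_t$ need not converge. Regenerative processes with infinite mean cycles have been studied under regular variation, see Mitov and Yanev \cite{MY}. Regular variation is also assumed in the renewal theorems of Erickson \cite{E70}, Anderson and Athreya \cite{AA}, and Caravenna and Doney \cite{CD}. Instead of local asymptotics for the renewal measure, we use an inequality for the age that holds for every renewal process (Proposition \ref{Page}). It is a quantitative relative of Kesten's theorem \cite{K} that strictly increasing driftless subordinators do not hit points. It leads to a necessary and sufficient key renewal theorem (Theorem \ref{T3}) and to criteria for tightness and ergodicity of $X$ (Theorem \ref{T2}). To our knowledge these results are also new. We do not study the growth rate of $Y$ when it is not tight.

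Section \ref{sec_prel} contains notation and assumptions. Section \ref{sec_stable} presents the results for $(Y,X)$, and Section \ref{sec_env} those for the environment. Applications are given in Section \ref{sec_app} and proofs in Section \ref{sec_proofs}.

\section{Preliminaries and model assumptions}\label{sec_prel}

A process is called \emph{tight} if the family of its one-dimensional marginal laws is tight. As in \cite{LP}, $X$ is called \emph{ergodic} if the law of $X_t$ converges to a probability measure $\pi$ on $S$. Unspecified limits are taken as $t\to\infty$. Functions on $[0,\infty)$ are extended by zero to the negative half-line.

\begin{Assumption}\label{as1}
\begin{enumerate}[(a)]
\item $X$ is a right-continuous semi-Markov process. Its successive states form an irreducible recurrent Markov chain on $S$, the jump chain. Given the jump chain, the sojourn times are independent, and a sojourn in $j$ is distributed as $H^j\in(0,\infty)$. A sojourn in an arbitrary state $X_0$ begins at time $0$.
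\item $b$ is not identically zero. If the cycle length $T$ defined below has finite mean, then it is non-arithmetic.
\end{enumerate}
\end{Assumption}

Recurrence is needed for $X$ to be tight, and part (b) excludes only noiseless and periodic models. Sojourn laws that depend also on the next state, as in \cite{PM}, are covered by taking the pair of current and next state as the environment.

Fix any reference state $o\in S$, and write $P_o$ for probabilities when $X_0=o$. The starting times of the sojourns in $o$ cut the path into i.i.d.\ \emph{cycles}. Under $P_o$, let $[0,T)$ be the first cycle and put
\[
A:=e^{-2\int_0^Ta(X_s)ds},\qquad B:=\int_0^Tb^2(X_s)e^{-2\int_s^Ta(X_r)dr}ds,\qquad \xi:=\log A,\qquad \zeta:=\log^+(A+B).
\]
The values of these variables on the $k$th cycle carry the index $k$. Let $\nu_j\in(0,\infty)$ be the expected number of sojourns in $j$ during a cycle. Thus $\nu$ is the invariant measure of the jump chain with $\nu_o=1$, and finiteness of $ET=\sum_j\nu_jEH^j$ does not depend on $o$. For $t\ge0$ define
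\begin{gather*}
\Fb(t):=P[T>t],\qquad m(t):=E[T\wedge t],\qquad \Fb_j(t):=P[H^j>t],\qquad m_j(t):=E[H^j\wedge t],\\
\mu(t):=\int_0^t\big(P[\xi<-r]-P[\xi>r]\big)dr .
\end{gather*}
A state $j$ is \emph{visible} if $\limsup m_j(t)/m(t)>0$. It is \emph{attractive} if $a(j)>0$, and \emph{frozen} if $a(j)=b(j)=0$. If $ET<\infty$, all states are visible. If $ET=\infty$, Theorem \ref{T2} shows that $j$ is visible exactly when $P[X_t=j]\not\to0$. So visibility does not depend on $o$ either.

Put $\Pi_k:=A_1\cdots A_k$ and $Z_k:=\sum_{i=1}^k\Pi_{i-1}B_i$, with $\Pi_0=1$ and $Z_0=0$. We have $A>0$, $B\ge0$ and $P[B>0]>0$. By Goldie and Maller \cite[Theorem 2.1]{GM}, $Z_\infty<\infty$ a.s.\ if and only if
\begin{equation}\label{GM}
\Pi_k\to0\ \text{ a.s.}\qquad\text{and}\qquad\int_{(1,\infty)}\frac{r}{E[\xi^-\wedge r]}\,P[\log B\in dr]<\infty .
\end{equation}
In that case the law of $Z_\infty$ is the unique solution of
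\begin{equation}\label{fix}
Z\deq AZ+B,\qquad Z\text{ independent of }(A,B).
\end{equation}
Condition \eqref{GM} holds if $E\log A<0$ and $E\log^+B<\infty$, and hence under the assumptions of \cite[Theorem 1]{LP}. Finally, a time $s$ spent in state $j$ changes a conditional variance $q$ of $Y$ into
\[
\Psi_j(q,s):=e^{-2a(j)s}q+b^2(j)\int_0^se^{-2a(j)r}dr .
\]

\section{The stable regime}\label{sec_stable}

The following assumption describes the stable regime exactly.

\begin{Assumption}\label{as2}
One of the following holds.
\begin{enumerate}[(a)]
\item $ET<\infty$ and \eqref{GM} holds.
\item $ET=\infty$, every visible state is attractive, and
\begin{gather}
\liminf_{t\to\infty}\frac{\mu(t)}{m(t)}>0,\label{S1}\\
\mathcal I(t):=E\Big[\frac{\zeta}{\mu(\zeta)}\wedge\frac{t}{m(t)};\ 2m(\zeta)>m(t)\Big]\to0.\label{S2}
\end{gather}
\item $ET=\infty$, every visible state is attractive or frozen, some visible state is frozen, and \eqref{GM} holds.
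\end{enumerate}
\end{Assumption}

\begin{remark}
If $ET<\infty$ and $a$ is $\pi$-integrable, then $\mu(t)/m(t)\to2E_\pi a(\cdot)$. Thus \eqref{S1} is the infinite mean counterpart of the drift condition of \cite{LP}, and \eqref{S2} replaces the logarithmic moment condition. By \eqref{S1}, $\mu(\zeta)$ is positive on the event in \eqref{S2} when $t$ is large.
\end{remark}

\begin{Theorem}\label{T1}
Suppose that Assumption \ref{as1} holds.
\begin{enumerate}[(a)]
\item $(Y,X)$ is tight if and only if $X$ is tight and Assumption \ref{as2} holds. In that case, for every bounded continuous $f$,
\begin{equation}\label{merge}
Ef(Y_t,X_t)-\sum_{j\text{ visible}}P[X_t=j]\,Ef\big(\sqrt{V_j}N,j\big)\to0,
\end{equation}
where $N\sim\normal(0,1)$ is independent of
\[
V_j:=\begin{cases}
\Psi_j(V_j^*,T^j)&\text{if }ET<\infty,\\
b^2(j)/(2a(j))&\text{if $ET=\infty$ and $j$ is attractive},\\
V_j^*&\text{if $ET=\infty$ and $j$ is frozen}.
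\end{cases}
\]
Here the law of $V_j^*$ is the unique solution of \eqref{fix} for the reference state $j$, and $T^j$ is independent of $V_j^*$ with density $\Fb_j/EH^j$.
\item $(Y_t,X_t)$ converges in distribution if and only if $X$ is ergodic and Assumption \ref{as2} holds. In that case
\[
(Y_t,X_t)\dto\big(\sqrt{V_J}N,J\big),\qquad J\sim\pi,
\]
with $J$, $N$ and $(V_j)$ independent.
\end{enumerate}
\end{Theorem}

Tightness and ergodicity of $X$ are automatic when $ET<\infty$, and are characterized in Theorem \ref{T2} otherwise. For exponential sojourn times $T^j\deq H^j$, and the limit is that of \cite[Theorem 1]{LP}.

The criterion simplifies under the infinite mean analogue of integrability of $a^+$.

\begin{Corollary}\label{C1}
Suppose that Assumption \ref{as1} holds, $ET=\infty$, $X$ is tight, and every visible state is attractive. Then $Y$ is tight if
\begin{equation}\label{simple}
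E\big[\log^+(A+B)\wedge t\big]=o\big(E[T\wedge t]\big).
\end{equation}
If $E[\xi^-\wedge t]=O(m(t))$, in particular if $\sup_ja(j)<\infty$, then \eqref{simple} is also necessary.
\end{Corollary}

\begin{Corollary}\label{C2}
Suppose that Assumption \ref{as1} holds, $S$ is finite, no state is frozen, and $EH^j=\infty$ for some $j$. Then $Y$ is tight if and only if \eqref{finiteS} holds. If \eqref{finiteS} holds and $\Fb_j(t)/\sum_i\Fb_i(t)\to c_j$ for every $j$, then the law of $Y_t$ converges to
\[
\sum_{j:\,a(j)>0}\pi_j\,\normal\Big(0,\frac{b^2(j)}{2a(j)}\Big),\qquad \pi_j=\frac{\nu_jc_j}{\sum_i\nu_ic_i}.
\]
\end{Corollary}

\begin{remark}
The finite mean criteria fail in both directions when $ET=\infty$. Let $X$ alternate between the states $o=1$ and $2$, let $b\equiv1$, and apply Corollary \ref{C2}.
\begin{enumerate}[(i)]
\item Let $a=(2,-1)$ and $\Fb_1(t)=\Fb_2(t)\sim1/t$. Then $X$ is ergodic and $E_\pi a(\cdot)=1/2$, but $Y$ is not tight.
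\item Let $a=(1,0)$, let $H^1$ be exponential, and let $\Fb_2(t)\sim t^{-1/2}$. Then $E\log A<0$ and $E\log^+B<\infty$, but $Y$ is not tight.
\item Let $a=(1,-1)$, $\Fb_1(t)\sim t^{-1/2}$ and $\Fb_2(t)\sim t^{-1/2}/\log t$. Then $Y_t\dto\normal(0,1/2)$. However, $B\ge(e^{2H^2}-1)/2$, $E[\xi^-\wedge r]=O(\sqrt r)$ and $E\sqrt{H^2}=\infty$, where $H^2$ is the sojourn time in state $2$. So \eqref{GM} fails, and \eqref{fix} has no nonnegative solution.
\end{enumerate}
\end{remark}

\section{Environments with infinite mean cycles}\label{sec_env}

The next result makes the conditions on $X$ in Theorem \ref{T1} explicit.

\begin{Theorem}\label{T2}
Suppose that Assumption \ref{as1}(a) holds and $ET=\infty$.
\begin{enumerate}[(a)]
\item For $j\in S$ and $\pi_j\ge0$, we have $P[X_t=j]\to\pi_j$ if and only if
\begin{equation}\label{erg}
\sup_{s\ge0}\Big|\int_s^{s+t}\big(\nu_j\Fb_j(r)-\pi_j\Fb(r)\big)dr\Big|=o(m(t)).
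\end{equation}
In particular, $P[X_t=j]\to0$ if and only if $j$ is not visible, and $X$ is ergodic if and only if \eqref{erg} holds for all $j$ with $\sum_j\pi_j=1$. For finite $S$, $\Fb$ may be replaced by $\sum_i\nu_i\Fb_i$ in \eqref{erg}.
\item $X$ is tight if and only if
\begin{equation}\label{tight}
\sup_{S_0\subset S\text{ finite}}\ \liminf_{t\to\infty}\sum_{j\in S_0}\frac{\nu_jm_j(t)}{m(t)}=1.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{remark}
The supremum over $s$ cannot be dropped. Let two states alternate, let $H^1=2^{4^k}$ with probability $2^{-k}$, $k\ge1$, and let $H^2\deq H^1+\sqrt{H^1}$. Then $m_1\sim m_2$, so the only possible limit is $\pi=(1/2,1/2)$. For $s=2^{4^k}$ and $t=\sqrt s$ we have $\int_s^{s+t}(\Fb_2-\Fb_1)=2^{-k}t$, while $m(t)=O(2^{-k}t)$. Hence $X$ is not ergodic.
\end{remark}

Theorem \ref{T2} rests on two results that hold for any i.i.d.\ sequence $(T_k)$ in $(0,\infty)$. With $\tau_0:=0$, put
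\[
\tau_k:=T_1+\dots+T_k,\qquad g_t:=\max\{k:\tau_k\le t\},\qquad \alpha_t:=t-\tau_{g_t},\qquad U:=\sum_{k\ge0}P[\tau_k\in\cdot\,].
\]

\begin{Theorem}\label{T3}
Suppose that $ET=\infty$. Let $f:[0,\infty)\to[0,\infty)$ be nonincreasing with $f=O(\Fb)$, and let $c\ge0$. Then
\[
f*U(t):=\int_{[0,t]}f(t-s)U(ds)\to c\quad\Longleftrightarrow\quad\sup_{s\ge0}\Big|\int_s^{s+t}\big(f(r)-c\Fb(r)\big)dr\Big|=o(m(t)).
\]
\end{Theorem}

\begin{Proposition}\label{Page}
For every law of $T$ on $(0,\infty)$ and all $t,x>0$,
\[
P[\alpha_t\le x]\int_{[0,t)}\Fb(x+s)\,U(ds)\le8 .
\]
\end{Proposition}

\section{Applications}\label{sec_app}

We extend the stable case of the two applications in \cite[Section 5]{LP}. Assumption \ref{as1} is in force.

\subsection{The Cox-Ingersoll-Ross process}

For an integer $p\ge2$ consider
\[
dR_t=\big(pb^2(X_t)-2a(X_t)R_t\big)dt+2b(X_t)\sqrt{R_t}\,dW_t,\qquad R_0=r_0>0.
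\]

\begin{Proposition}\label{PCIR}
$(R_t,X_t)$ converges in distribution if and only if $X$ is ergodic and Assumption \ref{as2} holds. The limit is $(V_J\sum_{i=1}^pN_i^2,J)$, where the $N_i$ are i.i.d.\ standard normal and independent of $(V_J,J)$.
\end{Proposition}

\subsection{The SIS model in epidemiology}

In a population of size $p$, with infection rate $\beta:S\to(0,\infty)$ and recovery rate $\varrho:S\to[0,\infty)$, the number of infected individuals solves
\[
\frac{dI_t}{dt}=\beta(X_t)(p-I_t)I_t-\varrho(X_t)I_t,\qquad I_0\in(0,p].
\]
The infection is called persistent if $1/I$ is tight. Put $2a:=p\beta-\varrho$ and $b^2:=\beta$.

\begin{Proposition}\label{PSIS}
Suppose that $X$ is tight. The infection is persistent if and only if Assumption \ref{as2} holds. If it holds and $X$ is ergodic, then $1/I_t\dto V_J$. For finite $S$ and $ET=\infty$, persistence is equivalent to \eqref{finiteS}.
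\end{Proposition}

\section{Proofs}\label{sec_proofs}

We prove Theorem \ref{T1} first. The lemmas and the results of Section \ref{sec_env} are proved afterwards, without using it. The letter $C$ denotes finite constants that may change from line to line.

Write $n(t):=t/m(t)$ and $U(t):=U([0,t])$. The functions $m$ and $n$ are continuous and nondecreasing, so $m(ct)\le cm(t)$ and $n(ct)\le cn(t)$ for $c\ge1$. Also $1\le n(t)\to\infty$ and $\Fb\le1/n$. For $t>0$ and intervals $I$ of length $|I|$,
\begin{equation}\label{ren}
\Fb*U(t)=1,\qquad U(I)\le U(|I|),\qquad n(t)\le U([0,t))\le U(t)\le2n(t).
\end{equation}
The last bounds are Erickson's \cite{E73} and follow from Wald's identity for the variables $T_k\wedge t$. If $ET=\infty$, Blackwell's theorem gives $U([t,t+r])\to0$ for every $r$, whether or not $T$ is arithmetic \cite[Chapter XI]{F}. In particular $\alpha_t\pto\infty$.

When $ET=\infty$, $m$ increases strictly to infinity, and we use the scales
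\[
t_0:=1,\qquad t_{i+1}:=\min\{t:\ m(t)\ge2m(t_i)\text{ and }n(t)\ge2n(t_i)\}.
\]
On each $[t_i,t_{i+1}]$ at least one of $m$ and $n$ exactly doubles, and $t_{i+1}\ge4t_i$. For integers $k\ge L$ and $t\in[t_k,t_{k+1})$ put $x_L(t):=t_{k-L}$. For a random variable $G\ge0$ put $\|G\|:=\limsup E[G\wedge t]/m(t)$.

\begin{Lemma}\label{Lscale}
Suppose that $ET=\infty$ and $L\ge4$.
\begin{enumerate}[(a)]
\item $P[\alpha_t\le x_L(t)]\le64/(L-3)$ for $t\ge t_L$.
\item If $G\in[0,T]$ is a function of the cycle, then $\limsup P[\alpha_t<G_{g_t+1}]\le64/(L-3)+4(L+2)\|G\|$.
\end{enumerate}
\end{Lemma}

\subsection{Proof of Theorem \ref{T1}}

Two further lemmas are needed. The first describes the long cycles. A cycle is \emph{$(S_0,K)$-regular} if it contains a sojourn of length greater than $K$ in a state of $S_0$, and the integral of $1+|a(X_s)|+b^2(X_s)$ over the rest of the cycle is at most $K$. Such a sojourn is unique, and we call it the \emph{main sojourn}.

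\begin{Lemma}\label{Lreg}
Suppose that $ET=\infty$ and \eqref{tight} holds.
\begin{enumerate}[(a)]
\item For each $\eps>0$ there are a finite set $S_0$ of visible states and $K>0$ such that, for all large $t$, the time $t$ lies in the main sojourn of an $(S_0,K)$-regular cycle with $P_o$-probability at least $1-\eps$.
\item If every visible state is attractive, then $\|T1_{\{\zeta>K\}}\|\to0$ as $K\to\infty$, and there is $c\in(0,1)$ such that, for all large $t$,
\begin{equation}\label{down}
\int_x^tP[\xi<-r]\,dr\ge2c\,m(t)-m(x),\qquad0\le x\le t.
\end{equation}
\end{enumerate}
\end{Lemma}

The second lemma relates \eqref{S1} and \eqref{S2} to the growth of the possibly divergent perpetuity. Put
\[
M_k:=\log\max_{0\le i\le k}(Z_i+\Pi_i).
\]
Then $M_1=\zeta_1$ and $M_{k+l}\le M_k+M_l'$, where $M'$ is formed from the cycles after the $k$th. Call a function $x=x(t)\le t$ \emph{admissible} if $\liminf m(x)/m(t)>0$. If $x$ is admissible, so is $t\mapsto\eps x(t/3)$ for every $\eps\in(0,1]$.

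\begin{Lemma}\label{Ltest}
Suppose that $ET=\infty$.
\begin{enumerate}[(a)]
\item If \eqref{down} holds and $M_{\lceil n(t)\rceil}/x(t)\pto0$ for every admissible $x$, then \eqref{S1} and \eqref{S2} hold.
\item If \eqref{S1} and \eqref{S2} hold, then $M_{g_t}/\alpha_t\pto0$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Step 1: Representation.} Given $X$, the variable $Y_t$ is normal with mean $y_0\sqrt{\Phi_t}$ and variance $Q_t$, where
\[
\Phi_t:=e^{-2\int_0^ta(X_s)ds},\qquad Q_t:=\int_0^tb^2(X_s)e^{-2\int_s^ta(X_r)dr}ds .
\]
Let $\sigma$ be the hitting time of $o$, and let primes refer to the environment shifted by $\sigma$. Then
\begin{equation}\label{delay}
\Phi_{\sigma+s}=\Phi_\sigma\Phi_s',\qquad Q_{\sigma+s}=Q_\sigma\Phi'_s+Q'_s .
\end{equation}
Under $P_o$, reversing the order of the first $k$ cycles preserves the law of $X$, the time $\tau_k$ and all later cycles. It turns $(\Phi_{\tau_k},Q_{\tau_k})$ into $(\Pi_k,Z_k)$. Applying this on each event $\{g_t=k\}$, as in \cite{LP}, gives
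\begin{equation}\label{rev}
(\Phi_{\tau_{g_t}},Q_{\tau_{g_t}})\deq(\Pi_{g_t},Z_{g_t}),\quad\text{jointly with $\alpha_t$ and the cycle containing $t$.}
\end{equation}

\noindent\textbf{Step 2: Necessity.} Suppose that $(Y,X)$ is tight. Since $P[|Y_t|\le K\mid X]\le K/\sqrt{Q_t}$, the process $Q$ is tight. By \eqref{delay},
\[
\eps(K):=\limsup_{t\to\infty}\frac1t\int_0^tP_o[Q_s>K]\,ds\to0\quad\text{as }K\to\infty .
\]
We now work under $P_o$. For each $j$ choose $p_j>0$ such that, with probability at least $p_j$, the first cycle visits $j$ and the time $\theta$ of its first visit satisfies $\theta\le1/p_j$ and $\Phi_\theta\ge p_j$. Let $z>0$ and an interval $I\subset[0,t]$, both possibly depending on $t$, satisfy $\Psi_j(p_jz,s)>K$ for $s\in I$ when $t$ is large. Counting only the first sojourn in $j$ of each cycle gives, for large $t$,
\[
\int_0^{4t}P[Q_s>K]\,ds\ge p_j\int_I\Fb_j(s)ds\ \sum_{k\ge0}P[Q_{\tau_k}>z,\ \tau_k\le2t].
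\]
By reversal we may replace $Q_{\tau_k}$ by $Z_k$, which is nondecreasing in $k$. Stopping at the first $k$ with $Z_k>z$ shows that the sum is at least $P[Z_{g_t}>z]U(t)$. By \eqref{ren},
\begin{equation}\label{key}
\limsup_{t\to\infty}\ P[Z_{g_t}>z]\,\frac{1}{m(t)}\int_I\Fb_j(s)ds\le\frac{4\eps(K)}{p_j}.
\end{equation}
We apply this in three ways, each time letting $K\to\infty$ at the end.
\begin{itemize}
\item If $ET<\infty$, take $j=o$, $I=[0,1]$ and a large constant $z$. If $j$ is visible and frozen, take $I=[0,t]$ and $z=2K/p_j$. In both cases $P[Z_\infty=\infty]=0$, which is \eqref{GM}.
\item Let $ET=\infty$ and let $j$ be neither attractive nor frozen. Fix $z>0$ with $P[Z_\infty>z]>0$. Since $\Psi_j(p_jz,s)\to\infty$ as $s\to\infty$, we may take $I=[s_K,t]$ with a constant $s_K$. Hence $j$ is not visible.
\item Let $ET=\infty$, let $j$ be attractive and let $x$ be admissible, so that $x\to\infty$. Take $z=e^x$ and $I=[0,x/(1+4a(j))]$. Then $P[Z_{g_t}>e^x]\,m_j(x)/m(t)\to0$.
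\end{itemize}

It remains to prove \eqref{S1} and \eqref{S2} when $ET=\infty$ and all visible states are attractive. By Theorem \ref{T2}(b), \eqref{tight} holds, so $\sum_{j\in S_0}\nu_jm_j\ge m/2$ eventually for some finite set $S_0$ of visible states. The third item therefore gives $P[Z_{g_t}>e^x]\to0$ for all admissible $x$. Consequently $\log^+Z_{g_{3t}}/x\pto0$ for all admissible $x$.

Choose $c\in(0,1)$ with $P[B>c,\,T\le1/c]\ge c$. Stop at the first $k$ with $M_k>y$ and add one cycle. This gives $P[Z_{g_{3t}}>ce^y]\ge cP[M_{g_{2t}}>y]$ for $y\ge0$ and $t\ge1/c$, so $M_{g_{2t}}/x\pto0$.

Put $\rho:=g_t+1$. If $T_\rho\le t$, then $\rho\le g_{2t}$. Otherwise we use $M_\rho\le M_{g_t}+\zeta_\rho$ and
\[
P[T_\rho>t,\ \zeta_\rho>K]=U(t)P[T>t,\ \zeta>K]\le2E[T\wedge t;\ \zeta>K]/m(t).
\]
Lemma \ref{Lreg}(b) now gives $M_\rho/x\pto0$. Cut the sequence of cycles into i.i.d.\ blocks distributed as the first $\rho$ cycles. Each block has $\sum_i(T_i\wedge t)\ge t$. By Markov's inequality, the first $\lceil n(t)\rceil$ cycles contain $K$ complete blocks with probability at most $2/K$. Subadditivity yields $M_{\lceil n(t)\rceil}/x\pto0$, and Lemma \ref{Ltest}(a) applies.

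\medskip\noindent\textbf{Step 3: Sufficiency.} Suppose that $X$ is tight and Assumption \ref{as2} holds. We show that $\Phi_t\pto0$ and that $Q$ is tight. By \eqref{delay} we may assume $X_0=o$. If \eqref{GM} holds, then \eqref{rev} gives
\begin{equation}\label{conv}
(\Phi_{\tau_{g_t}},Q_{\tau_{g_t}})\dto(0,Z_\infty).
\end{equation}

Let $ET<\infty$. The cycle containing $t$ belongs to a given set $\mathcal C$ of cycles with probability at most $E[U(T);\mathcal C]$, and $EU(T)<\infty$. So the integral of $|a|+b^2$ over that cycle is tight, and the claim follows from \eqref{conv}.

Let $ET=\infty$. Then $M_{g_t}/\alpha_t\pto0$, by Lemma \ref{Ltest}(b) under Assumption \ref{as2}(b), and because $\sup_kM_k<\infty$ under Assumption \ref{as2}(c). By \eqref{rev},
\begin{equation}\label{forget}
e^{-\delta\alpha_t}\big(1+\Phi_{\tau_{g_t}}+Q_{\tau_{g_t}}\big)\pto0\quad\text{for every }\delta>0.
\end{equation}
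On the event in Lemma \ref{Lreg}(a), with $X_t=j\in S_0$, there are $s\in[\alpha_t-K,\alpha_t]$ and $0\le q\le e^{2K}(Q_{\tau_{g_t}}+K)$ such that
\[
\Phi_t\le e^{2K-2a(j)s}\Phi_{\tau_{g_t}},\qquad Q_t=\Psi_j(q,s).
\]
Use \eqref{forget} for attractive $j$ and \eqref{conv} for frozen $j$, and let $\eps\to0$ in the lemma. This proves the claim. It also shows that $(Q_t-b^2(j)/(2a(j)))1_{\{X_t=j\}}\pto0$ for attractive $j$.

\medskip\noindent\textbf{Step 4: The limit.} We show that, for visible $j$ and bounded continuous $f$,
\begin{equation}\label{Qlim}
E[f(Q_t);X_t=j]-P[X_t=j]Ef(V_j)\to0 .
\end{equation}
After Step 3, only the cases where $ET<\infty$ or $j$ is frozen remain. Since $(Y,X)$ is tight, Step 2 shows that \eqref{GM} holds for the reference state $j$. So take $o=j$ and, by \eqref{delay}, $X_0=j$. On $\{X_t=j\}$ we have $Q_t=\Psi_j(Q_{\tau_{g_t}},\alpha_t)$. For bounded Lipschitz $f_1,f_2$, \eqref{rev} and the a.s.\ convergence of $Z_k$ give
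\[
E[f_1(Q_{\tau_{g_t}})f_2(\alpha_t);X_t=j]=E[f_1(Z_k)\,q(t-\tau_k)]+r_{k,t},\qquad q:=(f_2\Fb_j)*U,
\]
where $\lim_k\limsup_t|r_{k,t}|=0$. If $ET<\infty$, the classical key renewal theorem gives $q(t)\to\pi_jEf_2(T^j)$. If $ET=\infty$ and $j$ is frozen, it suffices to take $f_2=1$. Then $q(t)=P[X_t=j]$, and $q(t-\tau_k)-q(t)\to0$ by \eqref{shift} below. This proves \eqref{Qlim}.

Since $\Phi_t\pto0$, $X$ is tight, and $P[X_t=j]\to0$ when $j$ is not visible, \eqref{merge} follows. Part (b) is immediate from part (a). \hfill$\square$

\subsection{Proof of Lemma \ref{Ltest}}

We use truncated moments in the manner of Pruitt \cite{Pr} and of Kesten and Maller \cite{KM}. The truncation $\xi^{(t)}:=(-t)\vee(\xi\wedge t)$ has mean $-\mu(t)$. Put
\[
v(t):=E[\xi^2\wedge t^2],\qquad\chi(t):=\mu(t)^+/t+v(t)/t^2 .
\]
For $w\ge t$ we have $\mu(w)\le\mu(t)+wP[\xi<-t]$ and $v(w)/w^2\le v(t)/t^2$. Hence
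\begin{equation}\label{chi}
\mu(w)^+/w\le\chi(t),\qquad\chi(w)\le2\chi(t),\qquad w\ge t.
\end{equation}

\subsubsection{Proof of part (a)}

Put $k:=\lceil n(t)\rceil$.

\medskip\noindent\textbf{Step 1.} Let $u_i:=(\xi_i/t)\wedge1$ and $\Gamma:=\max_{0\le l\le k}\sum_{i\le l}u_i$. Then $\Gamma\le M_k/t\pto0$. Since $u_i\le1$, the strong Markov property gives $P[\Gamma>2l]\le P[\Gamma>1]^l$ for integers $l\ge1$. Thus $(Ee^{2u_1})^k\le Ee^{2\Gamma}\to1$, so $Ee^{2u_1}\le1+o(1/k)$. As $(1+\xi_1^{(t)}/t)^2\le e^{2u_1}$, we get $v(t)/t\le2\mu(t)+o(m(t))$. In particular, for large $t$,
\begin{equation}\label{var}
\mu(t)^-=o(m(t)),\qquad\chi(t)\le3\big(\mu(t)^++m(t)\big)/t .
\end{equation}

\noindent\textbf{Step 2.} If $i\chi(w)\le1/34$, truncation at $w$ and Chebyshev's inequality give
\[
P[\log\Pi_i<-w/2]\le iP[|\xi|>w]+16iv(w)/w^2\le1/2 .
\]
Let $x$ be admissible and consider the independent events
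\[
\mathcal E_i:=\{\zeta_i>x,\ (i-1)\chi(\zeta_i)\le1/34\},\qquad1\le i\le k.
\]
Whether $\mathcal E_i$ is the last of them to occur depends only on the cycles $i,\dots,k$. Given these cycles and this event, $\log\Pi_{i-1}\ge-\zeta_i/2$ with probability at least $1/2$, and then $M_k\ge\log\Pi_{i-1}+\zeta_i>x/2$. Hence $P[\bigcup_i\mathcal E_i]\le2P[M_k>x/2]\to0$. By independence $\sum_iP[\mathcal E_i]\to0$, and therefore
\begin{equation}\label{big}
E\big[n(t)\wedge\chi(\zeta)^{-1};\ \zeta>x\big]\to0 .
\end{equation}

\noindent\textbf{Step 3.} With $c$ from \eqref{down}, choose $x$ so that $m(x)=cm(t)$. Then
\[
\Theta:=\mu(x)^++\int_x^tP[\xi<-r]\,dr\ge cm(t),
\]
and $\mu\le\Theta$ on $[x,t]$. By \eqref{var} and \eqref{chi}, $\chi(w)\le C\Theta/(w\wedge t)$ for all $w\ge x$. Also $n(t)\ge ct/\Theta$. So \eqref{big} gives
\[
\int_x^tP[\xi>r]\,dr\le E[\zeta\wedge t;\ \zeta>x]=o(\Theta).
\]
Consequently $\mu(t)=\Theta-\mu(x)^--o(\Theta)=(1-o(1))\Theta$, which proves \eqref{S1}. Now \eqref{var} gives $\chi(w)\le C\mu(w)/w$ for large $w$. Taking $m(x)=m(t)/2$ in \eqref{big} proves \eqref{S2}. \hfill$\square$

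\subsubsection{Proof of part (b)}

\textbf{Step 1.} We show that $\Delta(t):=2t\mu(t)-v(t)\ge0$ for large $t$. By \eqref{S1}, $n(t)\ge1/(C\chi(t))$. So \eqref{S2} and \eqref{chi} give $P[\xi>t]\le P[\zeta>t]=o(\chi(t))$. The function $\Delta$ is locally absolutely continuous, and for almost every large $t$,
\[
\Delta'(t)=2\mu(t)-4tP[\xi>t]\ge2\mu(t)-\tfrac13t\chi(t)=\mu(t)+\frac{\Delta(t)}{3t}.
\]
Thus $(t^{-1/3}\Delta(t))'\ge t^{-1/3}\mu(t)$. Since $\mu(t)\to\infty$, the claim follows.

\medskip\noindent\textbf{Step 2.} We show that for all large $x$, all integers $k\ge1$ and all $K>0$,
\begin{equation}\label{max}
P[M_k>(K+2)x]\le\frac2K+20E\Big[k\wedge\frac{\zeta}{\mu(\zeta)};\ \zeta>x\Big].
\end{equation}
Put $\eta:=\zeta1_{\{\zeta>x\}}$ and $D:=\mu(x)/4+(-\xi-x)^+$. For large $x$,
\[
\xi+\log2\le\big(\xi^{(x)}+\mu(x)/2\big)+\eta-D,\qquad\zeta+\log2\le2x+\eta .
\]
For $l\ge1$ we have $Z_l+\Pi_l\le\sum_{i\le l}\Pi_{i-1}e^{\zeta_i}\le\max_{i\le l}2^i\Pi_{i-1}e^{\zeta_i}$. Hence
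\[
M_k\le2x+\sup_{l\ge0}\sum_{i\le l}\big(\xi_i^{(x)}+\mu(x)/2\big)+\widehat M_k,\qquad
\widehat M_k:=\max_{1\le l\le k}\Big(\sum_{i\le l}\eta_i-\sum_{i<l}D_i\Big).
\]
Kingman's inequality \cite{Ki} bounds the expected supremum of a random walk with step mean $-d<0$ and step variance $s^2$ by $s^2/(2d)$. By Step 1, the supremum above has mean at most $v(x)/\mu(x)\le2x$. So it exceeds $Kx$ with probability at most $2/K$.

It remains to bound $P[\widehat M_k>0]$. With $\widehat M_0:=0$, we have $\widehat M_{i+1}\deq\eta+(\widehat M_i-D)^+$, where $(\eta,D)$ is independent of $\widehat M_i$. Put $\theta:=1-1/(2k)$ and
\[
f(w):=\sum_{i\ge0}\theta^iP[D_1+\dots+D_i<w].
\]
This function is subadditive on $[0,\infty)$ by the strong Markov property. It vanishes on $(-\infty,0]$ and satisfies $f(w)=1_{\{w>0\}}+\theta Ef(w-D)$. Therefore
\[
P[\widehat M_i>0]\le Ef(\eta)+Ef(\widehat M_i)-\theta Ef(\widehat M_{i+1}).
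\]
Multiply by $\theta^i$ and sum over $i\ge0$. Since $\widehat M_i$ is nondecreasing and $\theta^k\ge1/2$, we obtain $P[\widehat M_k>0]\le2Ef(\eta)$. For $w>x$,
\[
\mu(w)\le\mu(x)+\int_x^wP[\xi<-r]\,dr\le5E[D\wedge w].
\]
The bound $f\le2k$ and \eqref{ren} for the steps $D$ thus give $f(w)\le10(k\wedge(w/\mu(w)))$. This proves \eqref{max}.

\medskip\noindent\textbf{Step 3.} Let $w\in(t_i,t_{i+1}]$ with $i$ large. By \eqref{S1}, $w/\mu(w)\le Cn(t_{i+1})$. Put $s:=t_{i+1}$ if $m$ exactly doubles on this interval, and $s:=t_i$ otherwise. In both cases $2m(w)>m(s)$ and $w/\mu(w)\le2Cn(s)$. Hence, for fixed $L$ and $t\in[t_l,t_{l+1})$,
\[
E\Big[n(t)\wedge\frac{\zeta}{\mu(\zeta)};\ \zeta>x_L(t)\Big]\le C\sum_{i=l-L}^{l+1}\mathcal I(t_i)\to0,
\]
where the part $\zeta>t_{l+1}$ is bounded by $\mathcal I(t_{l+1})$. Since $P[g_t>Kn(t)]\le2/K$, inequality \eqref{max} gives
\[
\limsup_{t\to\infty} P[M_{g_t}>(K+2)x_L(t)]\le4/K\qquad\text{for all $K$ and $L$}.
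\]
As $x_{L+i}\le4^{-i}x_L$, it follows that $M_{g_t}/x_L(t)\pto0$ for every $L$. Lemma \ref{Lscale}(a) completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{Page}}

Replacing each $T_k$ by $T_k\wedge(t+x)$ changes neither factor, so assume $T\le t+x$. The integral is then $\ell:=E\Lambda$, where $\Lambda:=\sum_{k\ge0}\Fb(x+\tau_k)$. Restarting the renewal process at $\tau_k$ gives
\begin{align}
E[\Lambda;\ \alpha_t\le x]&=\iint_{0\le t-s-r\le x}\Fb(x+s)\Fb(t-s-r)\,U(ds)U(dr)\notag\\
&\le\int\Fb(t-r)\int\Fb(t-r-s)\,U(ds)U(dr)=1.\label{one}
\end{align}

Next we show that $\operatorname{Var}\Lambda\le6\ell$. For $r\ge x$ put $\phi(r):=\int\Fb(r+s)U(ds)$ and $d_r(T):=\phi(r)-\phi(r+T)\ge0$. Then $Ed_r(T)=\Fb(r)$, and we claim that $Ed_r(T)^2\le6\Fb(r)$. We may assume $\Fb(r)>0$. Let $T'$ be a copy of $T$. Since $\phi(r)=EU([0,T'-r))$, the strong Markov property gives
\[
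d_r(y)\le E\big[U([0,y\wedge T'));\ T'>r\big].
\]
Also $U([0,y))\le1/P[T\ge y]$, by waiting for the first step of size at least $y$. Thus $d_r(y)\le1$ for $y\le r$. For $y>r$ put $p(y):=P[T\ge y\mid T>r]$. Given $T>r$, the variable $p(T)$ is stochastically at least as large as a uniform variable on $(0,1)$. Therefore
\[
d_r(y)\le E\Big[\frac1{p(y)\vee p(T')}\ \Big|\ T'>r\Big]\le\int_0^1\frac{du}{p(y)\vee u}=1-\log p(y).
\]
It follows that $E[d_r(T)^2\mid T>r]\le\int_0^1(1-\log u)^2du=5$. Together with $E[d_r(T)^2;T\le r]\le Ed_r(T)$, this proves the claim.

Since $\phi(x)=\ell$ and $\phi$ vanishes on $[t+x,\infty)$, telescoping gives
\[
\ell-\Lambda=\sum_{k\ge0}\big(d_{x+\tau_k}(T_{k+1})-\Fb(x+\tau_k)\big).
\]
The terms are martingale differences, so $\operatorname{Var}\Lambda\le6\ell$. By \eqref{one} and the Cauchy-Schwarz inequality, $z:=\ell P[\alpha_t\le x]$ satisfies $z\le1+\sqrt{6z}$. Hence $z\le8$. \hfill$\square$

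\subsection{Proof of Lemma \ref{Lscale}}

Let $t\in[t_k,t_{k+1})$ and $x=t_{k-L}$.

(a) The function $\phi(r):=\sum_{i=k-L}^k(r\wedge t_i)/m(t_i)$ satisfies $E\phi(T)=L+1$. Both $m(t_i)$ and $n(t_i)$ at least double at each step. Summing geometric series gives $\phi(r)\le2r/m(x)$ and, treating $t_i\le r$ and $t_i>r$ separately, $\phi(r)\le4n(r\wedge t)$. Therefore $L+1\le4+4E[n(T\wedge t);T>2x]$. By \eqref{ren},
\[
\int_{[0,t)}\Fb(x+s)U(ds)=EU\big([0,(T-x)\wedge t)\big)\ge\tfrac12E[n(T\wedge t);\ T>2x]\ge\frac{L-3}{8}.
\]
Now apply Proposition \ref{Page}.

(b) Let $r\in[t_i,t_{i+1}]$. If $n$ exactly doubles on this interval, then $n(r)\le2(r\wedge t_i)/m(t_i)$. If $m$ does, then $n(r)\le2(r\wedge t_{i+1})/m(t_{i+1})$. Hence
\[
P[x<\alpha_t<G_{g_t+1}]\le E[U(G\wedge t);\ G>x]\le4\sum_{i=k-L}^{k+1}\frac{E[G\wedge t_i]}{m(t_i)} .
\]
Combine this with part (a). \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

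After multiplying by a constant, assume $f\le\Fb$ and $c\le1$. Put $h:=f-c\Fb$ and $q:=h*U$. Then $|h|\le\Fb$, $|q|\le1$, and $q=f*U-c$ on $[0,\infty)$.

Suppose that $q\to0$. Since $\Fb*U=1$, we have $\int_0^sh=\int q(r)\Fb(s-r)dr$. So $\int_s^{s+t}h$ is the integral of $q(r)$ against $\Fb(s+t-r)-\Fb(s-r)$. This kernel is bounded by $1$ and has $L^1(\R)$-norm $2m(t)$. Thus
\[
\Big|\int_s^{s+t}h\Big|\le K+2m(t)\sup_{r>K}|q(r)|\quad\text{for every }K,
\]
which proves necessity.

Conversely, suppose that the integral condition holds. Then $\omega(t):=\sup_{|I|\le t}|\int_Ih|=o(m(t))$, the supremum being over intervals. Put
\[
h_{y,z}:=h1_{(y,z]},\qquad\lambda(y,z):=\sup_s|h_{y,z}*U(s)| .
\]
For any interval $I$ and $r\ge0$, \eqref{ren} gives
\begin{equation}\label{int}
|1_I*U(s)-1_I*U(s-r)|\le U(|I|\wedge r).
\end{equation}
By monotonicity, each of $f1_{(y,z]}$ and $c\Fb1_{(y,z]}$ is a mixture of indicators of intervals, with total mass at most $\Fb(y)$. So, for every probability density $\kappa$ on $[0,w]$,
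\begin{equation}\label{smooth}
|h_{y,z}*U-h_{y,z}*\kappa*U|\le2\Fb(y)U(w)\le4n(w)/n(y).
\end{equation}

\noindent\textbf{Step 1.} For each $K$, $\lambda(y,z)\to0$ as $y\to\infty$, uniformly over $z\ge y$ with $n(z)\le Kn(y)$.

Fix $\delta\in(0,1)$, choose $w<y$ with $n(w)=\delta n(y)$, and let $\kappa$ be uniform on $[0,w]$. Then $h_{y,z}*\kappa$ is supported in $[0,2z]$ and bounded by $\omega(w)/w$. By \eqref{smooth},
\[
\lambda(y,z)\le4\delta+\frac{\omega(w)}wU(2z)\le4\delta+\frac{4K}{\delta}\frac{\omega(w)}{m(w)} .
\]
Let $y\to\infty$, so that $w\to\infty$, and then let $\delta\to0$.

\medskip\noindent\textbf{Step 2.} $\lambda(y,z)\to0$ as $y\to\infty$, uniformly over $z\ge y$ with $m(z)\le2m(y)$.

Fix $\delta\in(0,1/2)$. It suffices to prove $\lambda(y,z)\le16\delta^2+o(1)$ when $m(z)\le(1+\delta)m(y)$, since the original interval splits into at most $\lceil1/\delta\rceil$ such pieces. Put $y':=y/\delta^2$. By Step 1, $\lambda(y,y'\wedge z)\to0$, so we need only bound $\lambda(y',z)$ when $z>y'$.

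Take $w=2y$ and $\kappa=\Fb1_{[0,w]}/m(w)$. The error in \eqref{smooth} for $h_{y',z}$ is at most $8\delta^2(1+\delta)\le12\delta^2$. Moreover,
\[
m(w)\,\kappa*U=1_{[0,\infty)}-\psi,\qquad\psi:=(\Fb1_{(w,\infty)})*U\in[0,1].
\]
Apply \eqref{int} to $I=(w,T)$. For all $s$ and $0\le r\le z$,
\[
|\psi(s)-\psi(s-r)|\le E[U(T\wedge z);\ T>2y]\le\frac{2E[T\wedge z;\ T>2y]}{m(y)}\le\frac{4(m(z)-m(y))}{m(y)}\le4\delta .
\]
Replacing $\psi(s-r)$ by $\psi(s)$ in the convolution therefore gives
\[
m(w)\,|h_{y',z}*\kappa*U(s)|\le2\omega(z)+4\delta\int_y^z\Fb(r)dr\le o(m(y))+4\delta^2m(y),
\]
which proves the required bound.

\medskip\noindent\textbf{Step 3.} For $t\in[t_k,t_{k+1})$, the inequality $|h|\le\Fb$ gives
\[
|q(t)|\le P[\alpha_t\le x_L(t)]+\sum_{i=k-L}^k\lambda(t_i,t_{i+1}).
\]
Each term of the sum tends to zero by Step 1 or Step 2. Lemma \ref{Lscale}(a) gives $\limsup|q(t)|\le64/(L-3)$ for every $L\ge4$. \hfill$\square$

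\subsection{Proof of Theorem \ref{T2} and Lemma \ref{Lreg}}

\emph{Theorem \ref{T2}(a).} A cycle visits $j$ with positive probability, so $\Fb_j\le C\Fb$ and $\Fb_j*U$ is bounded. Since $\Fb_j*U(t)=EU((t-H^j,t])$, Blackwell's theorem and dominated convergence give
\begin{equation}\label{shift}
\Fb_j*U(t-s)-\Fb_j*U(t)\to0\quad\text{for every }s .
\end{equation}
Now $P_o[X_t=j]$ is the convolution of $\Fb_j*U$ with the mean measure of the starting times of sojourns in $j$ within one cycle. That measure has mass $\nu_j$. Conditioning also on the hitting time of $o$, we get for every initial state
\begin{equation}\label{state}
P[X_t=j]=\nu_j\,\Fb_j*U(t)+o(1).
\end{equation}
Theorem \ref{T3} yields \eqref{erg}. When $\pi_j=0$, the supremum in \eqref{erg} equals $\nu_jm_j(t)$. For finite $S$, \eqref{state} gives $\sum_i\nu_i\Fb_i*U\to1$, and Theorem \ref{T3} justifies replacing $\Fb$ by $\sum_i\nu_i\Fb_i$.

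\medskip\noindent\emph{Lemma \ref{Lreg}.} Let $\nu_j(K)$ be the expected number of sojourns in $j$ during a cycle for which the integral of $1+|a|+b^2$ over the rest of the cycle is at most $K$. Then $\nu_j(K)\uparrow\nu_j$ as $K\to\infty$. Given the jump chain, the length of a sojourn is independent of the other sojourn times. Since the main sojourn is unique,
\begin{equation}\label{reg}
m(t)\ge E[T\wedge t;\ \text{the cycle is $(S_0,K)$-regular}]\ge\sum_{j\in S_0}\nu_j(K)\big(m_j(t)-K\big).
\end{equation}
Let $G$ equal $0$ on regular cycles and $T$ on the others. By \eqref{tight} and \eqref{reg}, $\|G\|$ can be made arbitrarily small, and $S_0$ can be taken to consist of visible states. The cycle containing $t$ fails to be regular exactly when $\alpha_t<G_{g_t+1}$. By Lemma \ref{Lscale}(b), choosing first $L$ and then $S_0$ and $K$, this eventually has probability less than $\eps/2$. By Blackwell's theorem, with probability tending to one there is no renewal in $[t-K,t+K]$. If the cycle is regular and there is no such renewal, then $t$ lies in the main sojourn. This proves part (a).

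If all states in $S_0$ are attractive, regular cycles satisfy $\zeta\le C$ and $\xi\le C-T/C$ for some $C=C(S_0,K)$. The first bound gives the first assertion of part (b). Cycles of bounded length do not affect $\|\cdot\|$, so the second bound gives $C'\ge1$ with $\|T1_{\{\xi>-T/C'\}}\|<1/2$. For large $t$,
\[
\int_x^tP[\xi<-r]\,dr\ge\int_x^tP[T>C'r,\ \xi\le-T/C']\,dr\ge\frac{m(t)}{2C'}-m(x),
\]
which is \eqref{down}.

\medskip\noindent\emph{Theorem \ref{T2}(b).} Sufficiency follows from Lemma \ref{Lreg}(a). Conversely, let $X$ be tight and $\eps>0$. By \eqref{state}, there is a finite $S_0$ for which $q:=\sum_{j\in S_0}\nu_j\Fb_j*U$ is eventually at least $1-\eps$. Then
\[
\sum_{j\in S_0}\nu_jm_j(t)=\int_0^tq(r)\Fb(t-r)\,dr\ge(1-\eps)m(t)-C .
\]
So the supremum in \eqref{tight} is at least $1$. By \eqref{reg} it is at most $1$. \hfill$\square$

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}

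For Corollary \ref{C1}, define $x$ by $m(x)=m(t)/2$. On $\{\zeta>x\}$, the quantity $n(\zeta\wedge t)$ lies between $(\zeta\wedge t)/m(t)$ and twice this value. Suppose that \eqref{simple} holds. Since $\xi\le\zeta$, inequality \eqref{down} with lower limit $0$ gives \eqref{S1}. Then
\[
\mathcal I(t)\le CE[n(\zeta\wedge t);\ \zeta>x]\le2CE[\zeta\wedge t]/m(t)\to0,
\]
and Theorem \ref{T1} applies. Conversely, suppose that $Y$ is tight and $E[\xi^-\wedge t]=O(m(t))$. Then $\mu\le Cm$ eventually, and \eqref{S2} gives $E[\zeta\wedge t;\zeta>x]=o(m(t))$. The locally bounded function $r(t):=E[\zeta\wedge t]/m(t)$ thus satisfies $r(t)\le r(x)/2+o(1)$. Iterating gives $r(t)\to0$.

For Corollary \ref{C2}, $m$ is comparable to $\sum_jm_j$, so \eqref{finiteS} says exactly that every visible state is attractive. It is therefore necessary by Theorem \ref{T1}. Conversely, assume \eqref{finiteS}, and let $G$ be the time a cycle spends in $\{j:a(j)\le0\}$. Since $b^2\le Ca$ on the attractive states,
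\[
A+B\le e^{CG}\Big(1+CG+C\int_0^Ta^+(X_s)e^{-2\int_s^Ta^+(X_r)dr}ds\Big)\le Ce^{CG}(1+G).
\]
Hence $\zeta\le C(1+G)$. Also $E[G\wedge t]\le\sum_{a(j)\le0}\nu_jm_j(t)=o(m(t))$. So \eqref{simple} holds and $Y$ is tight. Under the assumption on tail ratios, \eqref{state} and Blackwell's theorem give $P[X_t=j]=\nu_jc_j\sum_i\Fb_i*U(t)+o(1)$. Summing over $j$ identifies $\pi$, and Theorem \ref{T1}(b) gives the limit. \hfill$\square$

\subsection{Proof of Propositions \ref{PCIR} and \ref{PSIS}}

As in \cite{LP}, $R$ has the law of a sum of squares of $p$ solutions of \eqref{model} with a common environment and independent Brownian motions, and $1/I$ solves a linear differential equation. Thus, jointly with $X$,
\[
R_t\deq\big(\sqrt{r_0\Phi_t}+\sqrt{Q_t}N_1\big)^2+Q_t\sum_{i=2}^pN_i^2,\qquad\frac1{I_t}=\frac{\Phi_t}{I_0}+Q_t .
\]
Tightness of either process implies tightness of $Q$. Together with tightness of $X$, this is all that Step 2 of the proof of Theorem \ref{T1} uses to derive Assumption \ref{as2}. The converses and the limits follow from $\Phi_t\pto0$ and \eqref{Qlim}. The last assertion of Proposition \ref{PSIS} follows from Corollary \ref{C2}. \hfill$\square$

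\end{document}
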